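\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Quotients of \(c_0\)-saturated Banach spaces]
{The quotients of \(c_0\)-saturated Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A Banach space, separable or not, is shown to be a quotient of a \(c_0\)-saturated space if and only if it does not contain \(\ell_1\). The same holds with \(\ell_p\), \(1<p<\infty\), in place of \(c_0\). The saturated space is given by a functor which preserves density, the Asplund property and, in the case of \(\ell_p\), reflexivity. Dually, a Banach space embeds into a space with an \(\ell_p\)-saturated dual if and only if its own dual does not contain \(\ell_1\).
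\end{abstract}
\maketitle

\section{Introduction}
A Banach space is {\em \(E\)-saturated} when \(E\) embeds into each of its infinite-dimensional closed subspaces. This property need not pass to quotients. P. Casazza, N. Kalton and L. Tzafriri \cite{ckt} found a \(c_0\)-saturated space which maps onto \(\ell_2\), and D. Leung \cite{l} found one with an unconditional basis. S. Argyros and V. Felouzis \cite{af} showed that every reflexive space with an unconditional basis has a block subspace which is a quotient of a \(c_0\)-saturated space. I. Gasparis, answering a question of H. Rosenthal, obtained every \(\ell_p\), \(1<p<\infty\), as a quotient of an isomorphically polyhedral, hence \(c_0\)-saturated, space \cite{g1}. He then extended this to spaces with a shrinking unconditional basis satisfying a non-trivial upper estimate \cite{g2}. Finally, S. Argyros and T. Raikoftsalis \cite{ar} proved that every separable reflexive space is a quotient of a \(c_0\)-saturated space, and of a reflexive \(\ell_p\)-saturated space.

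These results raise the question of what restrictions, if any, saturation imposes on quotients. One restriction is evident. The basis of \(\ell_1\) lifts through every quotient map, so a quotient of a \(c_0\)-saturated space cannot contain \(\ell_1\). We show that there is no other.

\begin{Thm} \label{T1}
Let \(X\) be a Banach space of arbitrary density and let \(1<p<\infty\). The following are equivalent:
\begin{enumerate}
\item \(X\) does not contain \(\ell_1\).
\item \(X\) is a quotient of a \(c_0\)-saturated Banach space.
\item \(X\) is a quotient of an \(\ell_p\)-saturated Banach space.
\end{enumerate}
\end{Thm}

Thus the James tree space, every reflexive space, and more generally every Asplund space, is a quotient of a \(c_0\)-saturated space. The construction involves no choices, and it gives the following more precise statement.

\begin{Thm} \label{T2}
Let \(E\) be \(c_0\) or \(\ell_p\), \(1<p<\infty\). To every non-zero Banach space \(X\) there correspond a Banach space \(Y_E(X)\) and a bounded linear surjection \(Q_X \colon Y_E(X) \to X\) with the following properties:
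\begin{enumerate}
\item If \(X\) does not contain \(\ell_1\), then \(Q_X\) is strictly singular. Moreover, for every \(\epsilon>0\), every infinite-dimensional subspace of \(Y_E(X)\) has a subspace which is \((1+\epsilon)\)-isomorphic to \(E\) and \((1+\epsilon)\)-complemented in \(Y_E(X)\).
\item \(Y_E(X)\) has the same density as \(X\). It is an Asplund space if \(X\) is. It is reflexive if \(X\) is reflexive and \(E=\ell_p\).
\item Every contraction \(T \colon X \to X'\) induces a contraction \(\widehat T \colon Y_E(X) \to Y_E(X')\) with \(Q_{X'} \widehat T = T Q_X\). The map \(T \mapsto \widehat T\) preserves identities and compositions, and is continuous for the strong operator topologies.
\end{enumerate}
\end{Thm}

By (3), every strongly continuous isometric representation of a topological group on a space not containing \(\ell_1\) is a quotient of such a representation on a \(c_0\)-saturated space. This applies, for instance, to the orthogonal group of \(\ell_2\). There is also an embedding theorem.

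\begin{Thm} \label{T3}
Let \(1<p<\infty\). A Banach space \(X\) is isomorphic to a subspace of a Banach space with an \(\ell_p\)-saturated dual if and only if \(X^*\) does not contain \(\ell_1\).
\end{Thm}

The earlier results closest to Theorem \ref{T1} are the theorem of \cite{ar} quoted above, and the theorem of S. Argyros and A. Tolias \cite{at} that every separable space not containing \(\ell_1\) is a quotient of a hereditarily indecomposable space. The proof in \cite{ar} reduces to a reflexive space with a basis, and spreads its ball over a countable tree. It then enlarges the norm, by the method of \cite{at}, using a Schreier family \(S_\xi\) for which the space has no \(\ell_1^\xi\) spreading model. As is observed in \cite{ar}, the tree construction can create a copy of \(\ell_1\) when the space is not reflexive. For a non-separable space, even a reflexive one, there is no countable tree to work with, and a suitable countable ordinal \(\xi\) need not exist. Our construction uses neither bases nor Schreier families.

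We make no claim about polyhedrality or unconditional bases. Indeed, polyhedral spaces are Asplund spaces \cite{f}, so they cannot replace the \(c_0\)-saturated spaces in Theorem \ref{T1}.

The paper is arranged as follows. In Section \ref{S1} we construct \(Y_E(X)\) and prove parts (2) and (3) of Theorem \ref{T2}. The space is a completion of the finitely supported measures on \(B_X\). The \(n\)-th seminorm of a measure is obtained by integrating functions which are built from linear functionals by \(n\) rounds of Lipschitz substitution and averaging. The Lipschitz constants allowed grow much faster than the weights of the seminorms decay. Working with measures on \(B_X\) is an idea from the theory of Lipschitz-free spaces (\cite{gk}, \cite{k}). Combining the seminorms in a diagonal space is the method of W. Davis, T. Figiel, W. Johnson and A. Pe{\l}czy\'nski \cite{dfjp}, and its use for producing saturated spaces goes back to R. Neidinger \cite{n}.

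Section \ref{S2} contains the main argument. We show that if one of the seminorms is equivalent to the norm on an infinite-dimensional subspace, then \(X\) contains \(\ell_1\). From such a subspace we produce sums with random signs which are close to measures of controlled total variation, and yet are small on every member of a given compact family of finite sets. The induction on families is modelled on Pt\'ak's lemma \cite{p}, and smallness on compact families is also the theme of the criterion \cite[Theorem 1.2]{g1}. The difficulty is that each step of the induction increases the total variation. We bring it back to its original bound by passing to a sparse random set of coordinates. Theorem \ref{T3} is proved in Section \ref{S3}.

\section{Preliminaries}
Banach spaces are real and their subspaces are closed. We refer to \cite{d} and \cite{lt} for standard facts. We call \(X\) a {\em quotient} of \(Y\) if there is a bounded linear surjection of \(Y\) onto \(X\). An operator is {\em strictly singular} if it is bounded below on no infinite-dimensional subspace. An {\em Asplund space} is one whose separable subspaces have separable duals. A set is {\em weakly precompact} if each sequence in it has a weak Cauchy subsequence. By Rosenthal's theorem \cite{r}, the closed unit ball \(B_X\) is weakly precompact if and only if \(X\) does not contain \(\ell_1\).

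For a set \(S\), let \(c_{00}(S)\) be the space of finitely supported real functions on \(S\), with unit vectors \((e_x)_{x \in S}\). For \(f \in c_{00}(S)\) and \(v \colon S \to \R\) we put
\[ |f| = \sum_{x \in S} |f(x)|, \qquad v(f) = \sum_{x \in S} v(x) f(x). \]
A family of finite subsets of \(\N\) is {\em hereditary} if it contains the subsets of its members. The empty family is allowed. Throughout, \(\sigma = (\sigma_m)\) is a sequence of independent, uniformly distributed signs, \(\E\) denotes expectation, and logarithms are natural.

We shall use two elementary lemmas.

\begin{Lem} \label{Lrad}
Let \((z_i)\) be a weak Cauchy sequence in a Banach space \(Z\), and let \(\tau>0\). There are scalars \(c_1, \dots, c_k \geq 0\) with \(\sum_i c_i = 1\) and \(\E \| \sum_i \sigma_i c_i z_i \| < \tau\).
\end{Lem}
\begin{proof}
By Mazur's theorem it suffices to show that \((\sigma_i z_i)\) is weakly null in the Bochner space \(L_1(Z)\). A functional \(\Psi\) on \(L_1(Z)\) determines a bounded operator \(T \colon Z \to L_\infty\) by \(\Psi(hz) = \E (h \cdot Tz)\). The sequence \((Tz_i)\) is weak Cauchy in \(L_\infty\). Representing \(L_\infty\) as a \(C(K)\) space and using dominated convergence, we see that \((Tz_i)\) converges in the norm of \(L_1\). Since \((\sigma_i)\) is \(w^*\)-null in \(L_\infty\), it follows that \(\Psi(\sigma_i z_i) = \E(\sigma_i Tz_i) \to 0\).
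\end{proof}

\begin{Lem} \label{Ldual}
Let \(H\) be a finite set, let \(\mathcal{A} \subset \R^H\) be non-empty, compact, convex and symmetric, and put \(q(f) = \max_{t \in \mathcal{A}} t(f)\). Given \(\Lambda>0\) and \(f \in \R^H\), there is \(t \in \mathcal{A}\) such that
\[ \max_{x \in H} |t(x)| \leq 1/\Lambda \quad \text{and} \quad \Lambda t(f) = \min_{g \in \R^H} \bigl( |g| + \Lambda q(f-g) \bigr). \]
\end{Lem}
\begin{proof}
The minimum defines a seminorm which is dominated by both \(|\cdot|\) and \(\Lambda q\). Take a linear functional dominated by this seminorm and agreeing with it at \(f\), and write it as \(\Lambda t\). Domination by \(|\cdot|\) gives the bound on \(t\). Domination by \(\Lambda q\) gives \(t \in \mathcal{A}\), by the separation theorem.
\end{proof}

\section{The construction of \(Y_E(X)\)} \label{S1}
Fix a Banach space \(X\) and a non-empty set \(S \subset B_X\). Let \(E\) be \(c_0\) or \(\ell_p\), \(1<p<\infty\). For \(n \geq 0\) put
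\[ \Lambda_n = 2^{2^n}. \]
Let \(\Phi_n\) be the set of all functions \(\phi \colon [-1,1]^{\Lambda_n} \to [-1,1]\) which are \(2\Lambda_n\)-Lipschitz for the supremum metric. This set is compact in the uniform norm.

\begin{Def}
Let \(V_0 = \{ x^*|_S : \, x^* \in B_{X^*} \}\). Given \(V_n \subset [-1,1]^S\), let \(G_n\) be the set of functions
\[ x \mapsto \phi \bigl( v_1(x), \dots, v_{\Lambda_n}(x) \bigr), \qquad \phi \in \Phi_n, \quad v_1, \dots, v_{\Lambda_n} \in V_n, \]
and let \(V_{n+1}\) be the pointwise closed convex hull of \(G_n\).
\end{Def}

Each \(V_n\) is convex, symmetric and pointwise compact, and \(V_n \subset V_{n+1}\). The set \(G_n\) is pointwise compact too, being a continuous image of \(\Phi_n \times V_n^{\Lambda_n}\). Hence every element of \(V_{n+1}\) is the barycenter of a Radon probability measure on \(G_n\). By induction, the members of \(V_n\) have a common Lipschitz constant \(L_n\). Writing \(\chi(s) = \max \{-1, \min \{1, s\}\}\), we also have
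\begin{equation} \label{Eclip}
\chi \circ (\Lambda_n v) \in V_{n+1}, \quad \forall \, v \in V_n.
\end{equation}

For \(f \in c_{00}(S)\) define \(\|f\|_n = \max_{v \in V_n} v(f)\). Then
\[ \Bigl\| \sum_{x \in S} f(x) x \Bigr\|_X = \|f\|_0 \leq \|f\|_1 \leq \|f\|_2 \leq \dots \leq |f|. \]
Let \(Z_n\) be the Banach space obtained from \((c_{00}(S), \|\cdot\|_n)\) by dividing out the null vectors and completing. The bipolar theorem identifies \(B_{Z_n^*}\) with \(V_n\). The space \(Z_0\) is the closed linear span of \(S\) in \(X\).

\begin{Def}
\(Y_E[S]\) is the Banach space obtained in the same way from the seminorm
\[ \|f\| = \bigl\| (2^{-n} \|f\|_n)_{n \geq 0} \bigr\|_E, \quad f \in c_{00}(S). \]
We put \(Y_E(X) = Y_E[B_X]\).
\end{Def}

Write \(Y = Y_E[S]\). We use the same letter for an element of \(c_{00}(S)\) and for its images in \(Y\) and \(Z_n\). The formal identity extends to an operator \(R_n \colon Y \to Z_n\) of norm at most \(2^n\), and we write \(\|y\|_n = \|R_n y\|\) for \(y \in Y\). The map \(y \mapsto (2^{-n} R_n y)_n\) embeds \(Y\) isometrically into \((\sum_n \oplus Z_n)_E\). For \(x, x' \in S\) we have
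\begin{equation} \label{Esec}
R_0 e_x = x, \quad \|e_x\| \leq 2, \quad \|e_x - e_{x'}\| \leq \sum_{n \geq 0} 2^{-n} \min \{2, L_n \|x-x'\|\}.
\end{equation}
So \(x \mapsto e_x\) is uniformly continuous. When \(S = B_X\) the operator \(R_0\) maps \(Y\) onto \(X\), and we take it as \(Q_X\).

\begin{Lem} \label{Lweak}
Let \((x_i) \subset S\) and \(n \geq 0\). If \((x_i)\) is weak Cauchy in \(X\), then \((e_{x_i})\) is weak Cauchy in \(Z_n\). If \((x_i)\) converges weakly to \(x \in S\), then \((e_{x_i})\) converges weakly to \(e_x\) in \(Z_n\).
\end{Lem}
\begin{proof}
We must show that \((v(x_i))\) converges, respectively converges to \(v(x)\), for all \(v \in V_n\). This is the hypothesis when \(n=0\). The property passes from \(V_n\) to \(G_n\) by continuity of the members of \(\Phi_n\). It passes from \(G_n\) to \(V_{n+1}\) by taking barycenters and using dominated convergence.
\end{proof}

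\begin{Lem} \label{Ldec}
For every \(f \in c_{00}(S)\) and \(n \geq 0\) there is \(g \in c_{00}(S)\) with \(\supp g \subset \supp f\) and
\[ |g| + \Lambda_n \|f-g\|_n \leq \|f\|_{n+1}. \]
\end{Lem}
\begin{proof}
Apply Lemma \ref{Ldual} to the restrictions of the members of \(V_n\) to \(H = \supp f\). The minimum of the left side over all \(g\) supported by \(H\) equals \(\Lambda_n v(f)\), for some \(v \in V_n\) such that \(\Lambda_n v\) is bounded by \(1\) on \(H\). The function \(\Lambda_n v\) agrees with \(\chi \circ (\Lambda_n v)\) on \(H\), so \eqref{Eclip} gives \(\Lambda_n v(f) \leq \|f\|_{n+1}\).
\end{proof}

In particular, if \(f \in c_{00}(S)\), \(\|f\| \leq 1\) and \(k \geq n\), there is \(g \in c_{00}(S)\) with
\begin{equation} \label{Edec}
|g| \leq 2^{k+1} \quad \text{and} \quad \|f-g\|_n \leq 2^{k+1}/\Lambda_k.
\end{equation}

\begin{Prop} \label{Pref}
If \(S\) is weakly compact and \(E = \ell_p\), then \(Y_E[S]\) is reflexive.
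\end{Prop}
\begin{proof}
By Lemma \ref{Lweak} and the theorems of Eberlein--\v{S}mulian and Krein, the closed absolutely convex hull \(W_n\) of \(\{e_x : \, x \in S\}\) in \(Z_n\) is weakly compact. By \eqref{Edec},
\[ R_n(B_Y) \subset 2^{k+1} W_n + (2^{k+2}/\Lambda_k) B_{Z_n}, \quad \forall \, k \geq n. \]
A set which lies arbitrarily close to weakly compact sets is relatively weakly compact, by Grothendieck's lemma \cite[Chapter XIII]{d}. So every \(R_n\) is weakly compact. A bounded subset of an \(\ell_p\)-sum whose coordinate projections are relatively weakly compact is itself relatively weakly compact. Hence \(Y\) is reflexive.
\end{proof}

\begin{Prop} \label{Pasp}
If \(X\) is an Asplund space, then so is \(Y_E(X)\).
\end{Prop}
\begin{proof}
Let \(X_0\) be a subspace of \(X\). The Hahn--Banach theorem and induction show that the restrictions of the members of \(V_n\) to \(B_{X_0}\) are exactly the members of the set \(V_n\) built from \(X_0\). So \(Y_E(X_0)\) is isometric to the closed span of \(\{e_x : \, x \in B_{X_0}\}\) in \(Y_E(X)\). Every separable subspace of \(Y_E(X)\) lies in such a span with \(X_0\) separable. We may therefore assume that \(X^*\) is separable, and must prove that \(Y^*\) is separable.

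The set \(V_0\) is separable in the norm of \(\ell_\infty(S)\). Suppose that \(V_n\) is. Then so is \(G_n\). Closed balls of \(\ell_\infty(S)\) are pointwise closed, so the inclusion \(G_n \to \ell_\infty(S)\) is Bochner integrable for every Radon probability measure on \(G_n\). Thus \(V_{n+1}\) lies in the norm closed convex hull of \(G_n\), and it is separable as well.

If \(v, w \in V_n\) and \(k \geq n\), then \eqref{Edec} gives
\[ \|R_n^* v - R_n^* w\| \leq 2^{k+1} \|v-w\|_\infty + 2^{k+2}/\Lambda_k. \]
Hence \(R_n^*(V_n)\) is norm separable. These sets span a dense subspace of \(Y^*\), because the finitely supported sequences are dense in the dual of \((\sum_n \oplus Z_n)_E\).
\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{T2}]
The densities agree because \(Q_X\) is onto and \(x \mapsto e_x\) is continuous with linearly dense range. The rest of (2) is contained in Propositions \ref{Pref} and \ref{Pasp}.

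Let \(T \colon X \to X'\) be a contraction, and let \(V_n'\) be the sets built from \(X'\). By induction, \(v \circ T \in V_n\) for all \(v \in V_n'\). Hence \(e_x \mapsto e_{Tx}\) extends to a linear contraction \(\widehat T\). The algebraic assertions of (3) hold on the vectors \(e_x\), and therefore everywhere. If a net of contractions \(T_i\) tends strongly to \(T\), then \(\widehat{T_i} e_x \to \widehat T e_x\) by \eqref{Esec}. Since the \(\widehat{T_i}\) are contractions, they tend strongly to \(\widehat T\).
\end{proof}

\section{\(Y_E(X)\) is \(E\)-saturated if \(X\) does not contain \(\ell_1\)} \label{S2}
We keep the notation of Section \ref{S1}. Saturation will follow from the next result.

\begin{Thm} \label{T4}
If \(S\) is weakly precompact, then \(R_r \colon Y_E[S] \to Z_r\) is strictly singular for every \(r \geq 0\).
\end{Thm}

Until the end of its proof, we fix \(r\) and assume that \(R_r\) is not strictly singular. The weak precompactness of \(S\) is used only in the last step.

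\begin{Lem} \label{Lseq}
There are \(D \geq 1\) and a sequence \((f_m) \subset c_{00}(S)\) with \(\|f_m\|_r > 0\) for which the following hold, where \(S_m = \supp f_m\):
\begin{enumerate}
\item \(\|f\|_n \leq D 2^n \|f\|_r\), for all \(n \geq 0\) and all \(f\) in the linear span of \((f_m)\).
\item If \(l \geq 0\) and \(f\) is in the linear span of \((f_m)_{m>l}\), then some \(v \in V_r\) vanishes on \(\bigcup_{m \leq l} S_m\) and satisfies \(v(f) \geq \|f\|_r /3\).
\end{enumerate}
\end{Lem}
\begin{proof}
Choose an infinite-dimensional subspace \(F\) of \(Y\) and \(D_0>0\) with \(\|y\| \leq D_0 \|y\|_r\) for \(y \in F\). We construct \(y_m \in F\) and \(f_m\) inductively. Suppose this has been done for \(m \leq l\). Let \(H_l\) be the finite-dimensional subspace of \(Z_r\) spanned by the vectors \(R_r y_m\) and \(e_x\), for \(m \leq l\) and \(x \in S_m\). Choose a finite set \(T_l \subset V_r\), containing the sets so chosen at earlier steps, with \(\max_{v \in T_l} |v(h)| \geq \|h\|/2\) for \(h \in H_l\). The subspace
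\[ Y_l = \{ y \in Y : \, v(R_r y) = 0, \ \forall \, v \in T_l \} \]
has finite codimension, so its finitely supported elements are dense in it. Pick \(y_{l+1} \in F \cap Y_l\) with \(\|y_{l+1}\|_r = 1\), and a finitely supported \(f_{l+1} \in Y_l\) with \(\|y_{l+1} - f_{l+1}\| \leq 2^{-r-l-4}\).

For \(h \in H_l\) and \(y \in Y_l\) we have
\[ \|h\| \leq 2 \|h + R_r y\|, \quad \text{and hence} \quad \|y\|_r \leq 3 \|h + R_r y\|. \]
The second inequality and the Hahn--Banach theorem give (2). Now let \(y = \sum_m a_m y_m\) and \(f = \sum_m a_m f_m\) be finite sums. The first inequality gives \(|a_m| \leq 4 \|y\|_r\), so \(\|y-f\| \leq 2^{-r-1} \|y\|_r\). Consequently \(\|f\|_r \geq \|y\|_r/2\) and \(\|f\| \leq (D_0+1) \|y\|_r\). Thus (1) holds with \(D = 2(D_0+1)\).
\end{proof}

{\bf Notation}. An {\em array} is a sequence \(g = (g_m)\) in \(c_{00}(S)\), with finitely many non-zero terms, such that \(\supp g_m \subset S_m\) for all \(m\). Its support is \(\supp g = \{m : \, g_m \ne 0\}\). For \(A \subset \N\), the array \(Ag\) has terms \(g_m\) for \(m \in A\) and \(0\) otherwise. We set
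\[ |g| = \sum_m |g_m|, \quad g(\sigma) = \sum_m \sigma_m g_m, \quad \rho_n(g) = \E \|g(\sigma)\|_n, \quad \rho = \rho_r, \]
and
\[ K_n(g) = \inf \{ |h| + \Lambda_n \rho_n(g-h) : \, h \text{ is an array} \}. \]
The seminorms \(\rho_n\) increase with \(n\), and \(\rho_n(Ag) \leq \rho_n(g) \leq |g|\). So the infimum may be taken over arrays with \(\supp h \subset \supp g\), and it is attained. Also, \(K_n\) is a seminorm and \(K_n \leq \Lambda_n \rho_n\).

A {\em block} is an array of the form \(u = (a_m f_m)\) with scalars \(a_m\). Non-zero blocks are {\em successive} if their supports are. By Lemma \ref{Lseq},
\begin{equation} \label{Eblock}
\rho_n(u) \leq D 2^n \rho(u), \quad \text{for every block } u \text{ and every } n \geq 0.
\end{equation}

The next three lemmas are the estimates needed for the induction. The first says that a very long sum of successive blocks satisfies a lower \(\ell_1\) estimate with a comparatively small loss.

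\begin{Lem} \label{Llower}
Let \(k \geq r\) and \(N = \Lambda_k\), and let \(u_1, \dots, u_N\) be successive blocks. Then
\[ \rho \Bigl( \sum_{i=1}^N u_i \Bigr) \geq \frac{1}{6 D 2^k} \sum_{i=1}^N \rho(u_i). \]
\end{Lem}
\begin{proof}
For \(s \in [-1,1]^N\) and \(i \leq N\) put
\[ \theta_i(s) = \sgn(s_i) \Bigl( |s_i| - \max_{j>i} |s_j| \Bigr)_+, \]
where the empty maximum is \(0\). Each \(\theta_i\) is \(2\)-Lipschitz. Moreover \(|\theta_i(s)| = \max_{j \geq i} |s_j| - \max_{j>i} |s_j|\), so \(\sum_i |\theta_i(s)| \leq 1\). Therefore \(\sum_i \varepsilon_i \theta_i \in \Phi_k\) for every choice of signs \((\varepsilon_i)\).

Fix \(\sigma\) and put \(y_i = u_i(\sigma)\). By Lemma \ref{Lseq} there is \(v_i \in V_r \subset V_k\) which vanishes on \(S_m\) for all \(m < \min \supp u_i\) and satisfies \(v_i(y_i) \geq \|y_i\|_r/3\). Let \(w_i = \theta_i(v_1, \dots, v_N)\). For \(j>i\) the function \(v_j\) vanishes on \(\supp y_i\), so \(w_i = v_i\) there. Since \(\sum_j \varepsilon_j w_j \in V_{k+1}\), averaging over the signs \((\varepsilon_i)\) gives
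\[ \E_\varepsilon \Bigl\| \sum_i \varepsilon_i y_i \Bigr\|_{k+1} \geq \E_\varepsilon \sum_{i,j} \varepsilon_i \varepsilon_j w_j(y_i) = \sum_i v_i(y_i) \geq \frac13 \sum_i \|y_i\|_r. \]
Now average over \(\sigma\). The blocks have disjoint supports, so the left side becomes \(\rho_{k+1}(\sum_i u_i)\). An application of \eqref{Eblock} finishes the proof.
\end{proof}

For \(0<\delta<1\), let \(\Delta_\delta\) be a random subset of \(\N\), independent of \(\sigma\), which contains each integer independently with probability \(\delta\). The next lemma is the substitute for Lemma \ref{Ldec} for arrays. That lemma could be applied to each vector \(g(\sigma)\), but the decomposition obtained would depend on \(\sigma\).

\begin{Lem} \label{Lthin}
For every array \(g\), every \(n \geq 0\) and every \(0<\delta<1\),
\[ K_n(g) \leq \delta^{-1} \, \E \rho_{n+1}(\Delta_\delta g) + \Lambda_n \sqrt{\delta} \, |g|. \]
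\end{Lem}
\begin{proof}
Write \(I = \supp g\), \(\Lambda = \Lambda_n\) and \(\Delta = \Delta_\delta \cap I\). With a map \(\sigma \mapsto v^\sigma\) from \(\{-1,1\}^I\) to \(V_n\) we associate the functions \(v_m = \E \sigma_m v^\sigma\), \(m \in I\). For an array \(h\) supported by \(I\), the number \(\rho_n(h)\) is the maximum of \(\sum_m v_m(h_m)\) over all such maps. The tuples \((v_m|_{S_m})_{m \in I}\) form a compact, convex, symmetric set. So Lemma \ref{Ldual} provides a map for which
\begin{equation} \label{Ewit}
K_n(g) = \Lambda \sum_{m \in I} v_m(g_m), \qquad \Lambda |v_m(x)| \leq 1, \quad \forall \, m \in I, \ x \in S_m.
\end{equation}
Replacing \(v^\sigma\) by \((v^\sigma - v^{-\sigma})/2\) does not change the \(v_m\). We may thus assume that \(\E v^\sigma = 0\).

Given \(\Delta\) and \(\sigma\), let \(w\) be the average of \(v^\sigma\) over the signs \(\sigma_m\), \(m \in I \setminus \Delta\). By convexity \(w \in V_n\). Fix \(m \in I\) and \(x \in S_m\), and expand in Walsh functions:
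\[ v^\sigma(x) = \sum_{\emptyset \ne A \subset I} c_A \prod_{j \in A} \sigma_j, \qquad w(x) = \sum_{\emptyset \ne A \subset \Delta} c_A \prod_{j \in A} \sigma_j. \]
Here \(\sum_A c_A^2 \leq 1\) and \(c_{\{m\}} = v_m(x)\). Taking the expectation in both \(\sigma\) and \(\Delta\),
\[ \E \bigl[ (w(x) - \sigma_m v_m(x))^2 \bigm| m \in \Delta \bigr] = \sum_{A \ne \emptyset, \{m\}} \delta^{\#(A \setminus \{m\})} c_A^2 \leq \delta. \]
Let \(t = \Lambda w - \chi \circ (\Lambda w)\). By \eqref{Ewit},
\[ |t(x)| = (\Lambda |w(x)| - 1)_+ \leq \Lambda |w(x) - \sigma_m v_m(x)|. \]
The Cauchy--Schwarz inequality now gives \(\E ( \mathbf{1}_{\{m \in \Delta\}} |t(x)| ) \leq \Lambda \delta^{3/2}\). Multiplying by \(|g_m(x)|\) and summing over \(m\) and \(x\), we get
\[ \E \bigl| t \bigl( (\Delta g)(\sigma) \bigr) \bigr| \leq \Lambda \delta^{3/2} |g|. \]
For fixed \(\Delta\) and \(m \in \Delta\) we have \(\E_\sigma \sigma_m w = v_m\). Hence, by \eqref{Ewit} and \eqref{Eclip},
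\[ \delta K_n(g) = \E \, \Lambda w \bigl( (\Delta g)(\sigma) \bigr) \leq \E \rho_{n+1}(\Delta g) + \Lambda \delta^{3/2} |g|. \qedhere \]
\end{proof}

Lemma \ref{Lthin} is useful when a random part of density \(\delta\) carries only about a fraction \(\delta\) of the norm. This can be arranged by first restricting the array.

\begin{Lem} \label{Lselect}
Let \(g\) be an array with \(0 < |g| \leq L \rho(g)\), and let \(0<\delta<1\). There is \(B \subset \supp g\) such that
\[ \rho(Bg) \geq \delta^{\log L} \rho(g), \qquad |Bg| \leq L \rho(Bg), \qquad \E \rho(\Delta_\delta Bg) \leq e \delta \rho(Bg). \]
\end{Lem}
\begin{proof}
Assume that \(\rho(g) = 1\), and put \(\gamma = 1/\log(1/\delta)\). Among the non-empty subsets of \(\supp g\) choose \(B\) for which
\[ \beta = \rho(Bg)^{1+\gamma} / |Bg| \]
is largest. Then \(\beta \geq 1/L\). Since \(\rho(Bg) \leq |Bg|\), we get \(\rho(Bg)^\gamma \geq 1/L\), which is the first inequality. Since \(\rho(Bg) \leq 1\), we also get the second. By maximality, \(\rho(Ag) \leq (\beta |Ag|)^{1/(1+\gamma)}\) for all \(A \subset B\). Jensen's inequality therefore yields
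\[ \E \rho(\Delta_\delta Bg) \leq (\beta \delta |Bg|)^{1/(1+\gamma)} = \delta^{1/(1+\gamma)} \rho(Bg) \leq \delta^{1-\gamma} \rho(Bg) = e \delta \rho(Bg). \qedhere \]
\end{proof}

We now set \(C = 7D\). It is essential that this constant stays fixed throughout the induction.

\begin{Def}
A hereditary family \(\mathcal{G}\) of finite subsets of \(\N\) is {\em avoidable} if, for all \(n \geq r\), \(l \in \N\) and \(\epsilon>0\), there is a block \(u\) with \(\min \supp u > l\) such that
\[ \rho(u) = 1, \qquad K_n(u) \leq C 2^n, \qquad \rho(Au) \leq \epsilon, \quad \forall \, A \in \mathcal{G}. \]
For \(l \in \N\) we define the hereditary family
\[ \mathcal{G}[l] = \bigl\{ A \subset \{l+1, l+2, \dots\} : \, A \cup \{j\} \in \mathcal{G} \text{ for some } j \leq l \bigr\}. \]
\end{Def}

The empty family is avoidable. Indeed, let \(u\) have the single non-zero term \(f_m / \|f_m\|_r\), where \(m>l\). Then \(\rho(u) = 1\), and Lemmas \ref{Ldec} and \ref{Lseq} give \(K_n(u) \leq D 2^{n+1}\). The inductive step is the following

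\begin{Prop} \label{Pstep}
Let \(\mathcal{G}\) be hereditary. If \(\mathcal{G}[l]\) is avoidable for every \(l \in \N\), then \(\mathcal{G}\) is avoidable.
\end{Prop}
\begin{proof}
Fix \(n \geq r\), \(l \in \N\) and \(\epsilon>0\). For an integer \(k>n\) put
\[ N = \Lambda_k, \quad M = 6CD4^k, \quad \eta = \frac{M}{N}, \quad \delta = (2M\Lambda_n)^{-2}, \quad \kappa = \tfrac12 \delta^{\log (2M)}. \]
As \(k \to \infty\) we have \(\log (1/(\delta\kappa)) = O(k^2)\), while \(\log(1/\eta) = 2^k \log 2 - O(k)\). Thus
\begin{equation} \label{Elim}
\lim_{k \to \infty} \frac{\eta}{\delta \kappa} = 0.
\end{equation}
We construct a block for each \(k\) with \(\eta \leq 1/2\), and show that it has the required properties when \(k\) is large.

Put \(l_0 = l\). Using the avoidability of \(\mathcal{G}[l_{i-1}]\), choose in turn blocks \(u_1, \dots, u_N\), with \(l_i = \max \supp u_i\) and \(\min \supp u_i > l_{i-1}\), such that
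\[ \rho(u_i) = 1, \qquad K_k(u_i) \leq C 2^k, \qquad \rho(Au_i) \leq 1/N, \quad \forall \, A \in \mathcal{G}[l_{i-1}]. \]
Suppose \(A \in \mathcal{G}\) meets the support of some \(u_i\), and take the first such \(i\). For \(i<j \leq N\) the set \(\{m \in A : \, m > l_{j-1}\}\) belongs to \(\mathcal{G}[l_{j-1}]\), because \(\mathcal{G}\) is hereditary. So \(\rho(Au_j) \leq 1/N\). It follows that \(\rho(A \sum_j u_j) \leq 2\) for all \(A \in \mathcal{G}\).

Let \(u = \sum_i u_i / \rho(\sum_i u_i)\). By Lemma \ref{Llower} the denominator is at least \(N/(6D2^k)\). Hence
\begin{equation} \label{Eu}
\rho(u) = 1, \qquad K_k(u) \leq M, \qquad \rho(Au) \leq \eta, \quad \forall \, A \in \mathcal{G}.
\end{equation}
The block \(u\) is small on \(\mathcal{G}\), but the bound \(M\) is too large. We shall improve it by restricting \(u\).

By \eqref{Eu} there is an array \(g\) with
\[ |g| \leq M \quad \text{and} \quad \rho_k(u-g) \leq \eta. \]
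Then \(\rho(g) \geq 1/2\), so Lemma \ref{Lselect} applies with \(L = 2M\). It gives a set \(B\) such that \(b = \rho(Bg)\) satisfies
\begin{equation} \label{EB}
b \geq \kappa, \qquad |Bg| \leq 2Mb, \qquad \E \rho(\Delta_\delta Bg) \leq e \delta b.
\end{equation}
For every \(J \subset \N\) the array \(Ju\) is a block, and \(\rho_k(Ju - Jg) \leq \eta\). Since \(k \geq n+1 > r\), we infer from \eqref{Eblock} that
\[ \rho_{n+1}(Jg) \leq D 2^{n+1} \rho(Ju) + \eta \leq D 2^{n+1} \bigl( \rho(Jg) + 2\eta \bigr). \]
Use this with \(J = \Delta_\delta \cap B\), and apply Lemma \ref{Lthin} to \(Bg\). By \eqref{EB} and the choice of \(\delta\) we have \(\Lambda_n \sqrt{\delta} |Bg| \leq b\). Therefore
\[ K_n(Bu) \leq K_n(Bg) + \Lambda_n \eta \leq D 2^{n+1} (eb + 2\eta/\delta) + b + \Lambda_n \eta. \]
On the other hand \(\rho(Bu) \geq b - \eta\). By \eqref{Elim} and \eqref{EB}, both \(\eta/b\) and \(\eta/(\delta b)\) tend to \(0\) as \(k \to \infty\). So for large \(k\) the block \(u' = Bu/\rho(Bu)\) is defined, and
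\[ \limsup_{k \to \infty} K_n(u') \leq 2eD2^n + 1 < C 2^n. \]
Finally, \eqref{Eu} gives \(\rho(Au') \leq \eta/(b-\eta)\) for all \(A \in \mathcal{G}\), and this bound tends to \(0\). Since \(\min \supp u' > l\), the block \(u'\) is as required once \(k\) is large enough.
\end{proof}

We next exhibit a family which is not avoidable. Given \(\tau>0\), call a finite family \((x_m)_{m \in A}\) of points of \(S\) a {\em \(\tau\)-system} if
\[ \E \Bigl\| \sum_{m \in A} \sigma_m c_m e_{x_m} \Bigr\|_r \geq \tau \sum_{m \in A} c_m, \quad \text{for all scalars } c_m \geq 0. \]
Subfamilies of \(\tau\)-systems are \(\tau\)-systems. Let \(\mathcal{F}_\tau\) be the hereditary family of those finite \(A \subset \N\) for which there is a \(\tau\)-system \((x_m)_{m \in A}\) with \(x_m \in S_m\) for all \(m \in A\).

\begin{Lem} \label{Lbad}
There is \(\tau>0\) such that \(\mathcal{F}_\tau\) is not avoidable.
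\end{Lem}
\begin{proof}
Choose \(n \geq r\) with \(C2^n/\Lambda_n \leq 1/8\), and put \(\tau = (4C2^n)^{-1}\). Let \(u\) be a block with \(\rho(u) = 1\) and \(K_n(u) \leq C2^n\). It suffices to find \(A \in \mathcal{F}_\tau\) with \(\rho(Au) \geq 1/2\).

There is an array \(g\) with \(|g| \leq C2^n\) and \(\rho(u-g) \leq 1/8\). For each choice of signs \(\sigma\) on \(\supp g\), pick \(v^\sigma \in V_r\) with \(v^\sigma(g(\sigma)) = \|g(\sigma)\|_r\). Put \(v_m = \E \sigma_m v^\sigma\). Let \(A\) be the set of those \(m \in \supp g\) for which some \(x_m \in S_m\) satisfies \(|v_m(x_m)| \geq \tau\). With \(s_m = \sgn v_m(x_m)\) and \(c_m \geq 0\), we have
\[ \E \Bigl\| \sum_{m \in A} \sigma_m c_m e_{x_m} \Bigr\|_r = \E \Bigl\| \sum_{m \in A} \sigma_m s_m c_m e_{x_m} \Bigr\|_r \geq \sum_{m \in A} c_m |v_m(x_m)|, \]
as is seen by applying \(v^\sigma\). Hence \(A \in \mathcal{F}_\tau\). Moreover,
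\[ \tfrac78 \leq \rho(g) = \sum_m v_m(g_m) \leq \rho(Ag) + \tau |g| \leq \rho(Au) + \tfrac18 + \tfrac14. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let \(\mathcal{G}_0 = \mathcal{F}_\tau\) be given by Lemma \ref{Lbad}. By Proposition \ref{Pstep} we can choose integers \(l_1, l_2, \dots\) so that none of the families \(\mathcal{G}_i = \mathcal{G}_{i-1}[l_i]\) is avoidable. In particular these families are non-empty, so each has \(\emptyset\) as a member.

Fix \(k\). Since \(\emptyset \in \mathcal{G}_k\), there is \(j_k \leq l_k\) with \(\{j_k\} \in \mathcal{G}_{k-1}\). If \(k>1\), then \(j_k > l_{k-1}\) and there is \(j_{k-1} \leq l_{k-1}\) with \(\{j_{k-1}, j_k\} \in \mathcal{G}_{k-2}\). Continuing, we reach a set \(\{j_1 < \dots < j_k\} \in \mathcal{F}_\tau\) with \(j_i \leq l_i\) for all \(i \leq k\).

Consider the tree of all \(\tau\)-systems \((x_1, \dots, x_k)\) such that \(x_i\) belongs to the finite set \(\bigcup_{m \leq l_i} S_m\) for each \(i\). It is finitely branching, and we have just seen that it has nodes of every length. By K\"onig's lemma there is a sequence \((x_i)\) in \(S\) all of whose finite subfamilies are \(\tau\)-systems. As \(S\) is weakly precompact, we may pass to a subsequence and assume that \((x_i)\) is weak Cauchy. By Lemma \ref{Lweak}, \((e_{x_i})\) is then weak Cauchy in \(Z_r\). This contradicts Lemma \ref{Lrad}.
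\end{proof}

\begin{Cor} \label{Csat}
Let \(S\) be weakly precompact and \(\epsilon>0\). Every infinite-dimensional subspace \(F\) of \(Y_E[S]\) has a subspace which is \((1+\epsilon)\)-isomorphic to \(E\) and \((1+\epsilon)\)-complemented in \(Y_E[S]\).
\end{Cor}
\begin{proof}
Regard \(Y\) as a subspace of \((\sum_n \oplus Z_n)_E\), and let \(P_r\) be the projection onto the coordinates \(0, \dots, r\). For \(y \in Y\) we have \(\|P_r y\| \leq 2 \|y\|_r\). By Theorem \ref{T4}, for each \(r\) there are unit vectors \(y \in F\) with \(\|P_r y\|\) arbitrarily small. A gliding hump argument gives unit vectors \(y_i \in F\), and successively supported unit vectors \(z_i\) of the sum, with \(\sum_i \|y_i - z_i\|\) as small as we wish. The \(z_i\) span a \(1\)-complemented isometric copy of \(E\). The principle of small perturbations \cite[Proposition 1.a.9]{lt} completes the proof.
\end{proof}

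\begin{proof}[Proof of Theorem \ref{T1} and of part (1) of Theorem \ref{T2}]
If \(X\) does not contain \(\ell_1\), then \(B_X\) is weakly precompact. Theorem \ref{T4} with \(r=0\) and Corollary \ref{Csat} give part (1) of Theorem \ref{T2}. Hence (1) implies (2) and (3) in Theorem \ref{T1}. Conversely, a bounded lifting of a sequence equivalent to the \(\ell_1\) basis is again equivalent to that basis. Since \(\ell_1\) contains neither \(c_0\) nor \(\ell_p\), each of (2) and (3) implies (1).
\end{proof}

Since \(S\) need not be a ball, we also obtain a sharper form of the theorem of \cite{dfjp} on weakly compact sets.

\begin{Cor} \label{Csets}
Let \(A\) be a bounded subset of a Banach space \(X\), and let \(E\) be \(c_0\) or \(\ell_p\), \(1<p<\infty\). Then \(A\) is weakly precompact if and only if \(A \subset T(B_Y)\) for some \(E\)-saturated space \(Y\) and some operator \(T \colon Y \to X\). If \(A\) is relatively weakly compact and \(E = \ell_p\), then \(Y\) can be taken reflexive.
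\end{Cor}
\begin{proof}
The condition is sufficient by Rosenthal's theorem. For the converse, assume that \(\emptyset \ne A \subset B_X\), and take \(Y = Y_E[A]\) and \(T = 2R_0\). For the last assertion replace \(A\) by its weak closure and use Proposition \ref{Pref}.
\end{proof}

\begin{remark}
The definition of \(Y_E[S]\) and the proof of Theorem \ref{T4} are valid for any space \(E\) with a normalized \(1\)-unconditional basis. When \(S\) is weakly precompact, every infinite-dimensional subspace of \(Y_E[S]\) then contains a sequence equivalent to a block basis of \(E\). Taking Tsirelson's space for \(E\), we see that every space not containing \(\ell_1\) is a quotient of a space containing neither \(c_0\) nor any \(\ell_p\).
\end{remark}

\section{\(Y_{\ell_p}(X^*)\) is a dual space if \(X\) does not contain \(\ell_1\)} \label{S3}
In this section \(X\) does not contain \(\ell_1\), and \(1<p<\infty\). We apply the construction to \(X^*\). Thus \(S = B_{X^*}\), which we equip with the \(w^*\) topology, and \(Y = Y_{\ell_p}(X^*)\). We shall use R. Haydon's theorem \cite{h}: if a Banach space \(G\) does not contain \(\ell_1\), then every \(w^*\)-compact convex subset of \(G^*\) is the norm closed convex hull of its extreme points.

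{\bf Notation}. Let \(U_0 = B_X\), regarded as a subset of \(C(S)\). Let \(U_{n+1}\) be the convex hull of the functions \(\phi(v_1, \dots, v_{\Lambda_n})\) with \(\phi \in \Phi_n\) and \(v_i \in U_n\). The sets \(U_n \subset C(S)\) are symmetric and increasing. By Goldstine's theorem and induction, \(U_n\) is a pointwise dense subset of \(V_n\). Let \(U\) be the linear span of \(\bigcup_n U_n\). For a linear functional \(\lambda\) on \(U\) put
\[ \|\lambda\|_n = \sup_{v \in U_n} \lambda(v), \qquad \|\lambda\| = \Bigl( \sum_{n \geq 0} (2^{-n} \|\lambda\|_n)^p \Bigr)^{1/p}. \]
On \(c_{00}(S)\) these agree with the seminorms of Section \ref{S1}. The functionals with \(\|\lambda\|<\infty\) form a Banach space, and we identify \(Y\) with the closure of \(c_{00}(S)\) in it. Radon measures on \(S\) act on \(U\) by integration, and \(|\mu|\) denotes the total variation norm.

\begin{Lem} \label{Lmeas}
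For every Radon measure \(\mu\) on \(S\), every \(n \geq 0\) and every \(\epsilon>0\), there is \(g \in c_{00}(S)\) with \(|g| \leq |\mu|\) and \(\|\mu - g\|_n \leq \epsilon\).
\end{Lem}
\begin{proof}
We first check that each \(U_n\) is weakly precompact in \(C(S)\). This holds for \(n=0\). If it holds for \(U_n\), then the compactness of \(\Phi_n\) shows that every sequence of functions \(\phi(v_1, \dots, v_{\Lambda_n})\), \(v_i \in U_n\), has a pointwise convergent subsequence. So these functions form a weakly precompact set. Its convex hull \(U_{n+1}\) is weakly precompact by Corollary \ref{Csets}.

The same corollary gives a space \(G\) not containing \(\ell_1\) and an operator \(T \colon G \to C(S)\) with \(U_n \subset T(B_G)\). Every extreme point of \(T^*(B_{C(S)^*})\) is the image of an extreme point of \(B_{C(S)^*}\), that is, of a signed point mass. By Haydon's theorem there is \(g \in c_{00}(S)\) with \(|g| \leq |\mu|\) and \(\|T^*(\mu - g)\| \leq \epsilon\). Then \(\|\mu-g\|_n \leq \epsilon\).
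\end{proof}

\begin{Prop} \label{Pdual}
\(Y\) is isometric to the dual of a Banach space which contains an isomorphic copy of \(X\).
\end{Prop}
\begin{proof}
We claim that \(B_Y\) is compact for pointwise convergence on \(U\). By Tychonoff's theorem, it is enough to show that \(\lambda \in B_Y\) whenever \(\lambda\) is the pointwise limit, along an ultrafilter, of elements \(f_\alpha \in c_{00}(S)\) with \(\|f_\alpha\| \leq 1\). Put \(b_n = \lim_\alpha \|f_\alpha\|_n\). Then \(\|\lambda\|_n \leq b_n\) and \(\sum_n (2^{-n} b_n)^p \leq 1\), so \(\|\lambda\| \leq 1\).

Fix \(k\). By Lemma \ref{Ldec} there are \(g_\alpha \in c_{00}(S)\) with
\[ |g_\alpha| + \Lambda_k \|f_\alpha - g_\alpha\|_k \leq \|f_\alpha\|_{k+1}. \]
Their \(w^*\) limit \(\mu\) in \(C(S)^*\) satisfies \(|\mu| \leq b_{k+1}\) and \(\|\lambda - \mu\|_k \leq 2^{k+1}/\Lambda_k\). Lemma \ref{Lmeas} now gives \(g \in c_{00}(S)\) with \(|g| \leq b_{k+1}\) and \(\|\lambda - g\|_k \leq 2^{k+2}/\Lambda_k\). Estimating the coordinates \(n \leq k\) and \(n>k\) separately, we obtain
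\[ \|\lambda - g\| \leq \frac{2^{k+3}}{\Lambda_k} + \Bigl( \sum_{n>k} (2^{-n} b_n)^p \Bigr)^{1/p} + 2^{-k} b_{k+1}. \]
The right side tends to \(0\) as \(k \to \infty\). Hence \(\lambda \in Y\), and the claim is proved.

The members of \(U\) are bounded functionals on \(Y\) which separate its points. By the claim and the bipolar theorem, \(Y\) is canonically isometric to \(Z^*\), where \(Z\) is the norm closure of \(U\) in \(Y^*\). An element \(x \in X \subset U\) acts on \(Y\) by \(y \mapsto (Q_{X^*} y)(x)\). Since \(\|Q_{X^*}\| \leq 1\) and \(Q_{X^*}(2B_Y) \supset B_{X^*}\), its norm in \(Z\) lies between \(\|x\|/2\) and \(\|x\|\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that \(X^*\) does not contain \(\ell_1\). Then neither does \(X\). For otherwise \(\ell_\infty\), which contains \(\ell_1\), would be a quotient of \(X^*\). By Proposition \ref{Pdual}, \(X\) embeds into a space whose dual is \(Y_{\ell_p}(X^*)\), and this dual is \(\ell_p\)-saturated by Theorem \ref{T2}. Conversely, if \(X\) embeds into \(Z\) and \(Z^*\) is \(\ell_p\)-saturated, then \(X^*\) is a quotient of \(Z^*\). By Theorem \ref{T1} it does not contain \(\ell_1\).
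\end{proof}

\end{document}
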